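# Nearly-perfect covering codes: radii 4 and 5, and restrictions for every radius

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sac Himelfarb and Schwartz classified the binary nearly-perfect covering codes of radius 2 and 3, and proved that each larger radius admits finitely many. We extend the classification to radii 4 and 5. For every radius R ≥ 2 we classify the codes of length n ≡ −2 (mod R+1), and for infinitely many radii we classify the linear codes of even minimum distance. We also make the finiteness theorem uniform: radius R admits O(R²) lengths, and any code not already known has length superpolynomial in R.

## 1. Introduction

Let $C\subseteq\mathbb F_2^n$ have size $M$, minimum distance $d$ and covering radius $R$. Put
$$V(x)=\sum_{i=0}^R\binom xi,\qquad a=\Big\lceil\frac{n+1}{R+1}\Big\rceil,\qquad b=(R+1)a-(n+1),$$
so that $0\le b\le R$. Refining a bound of van Wee [vW], Sac Himelfarb and Schwartz [SS] proved
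$$M\left(V(n)-\binom nR\frac{b}{n+1+b-R-\lceil d/2\rceil}\right)\ge 2^n .$$
A non-perfect code attaining equality is a *nearly-perfect covering code* (NPCC). We consider codes up to translations and coordinate permutations.

**Previous results.** Boruchovsky, Etzion and Roth [BER] treated $R=1$, where $b=1$ and there are infinitely many NPCCs. For $R\ge2$ the known NPCCs, all from [SS], are:

- the *two-word codes* $\{0^{2R},1^{2R}\}$ (the repetition code) and $\{0^{2R},1^{2R-1}0\}$;
- two codes with $(n,M,d,R)=(6,4,3,2)$.

Call any other NPCC with $R\ge 2$ *exceptional*. The best previous results that I know of are those of [SS]. There is no exceptional code for $R=2,3$, by computer solution of elliptic and Thue–Mahler equations. For each fixed larger $R$ there are finitely many, with no bound given on their number.

**New results.**

**Theorem 1.** The only NPCCs of radius 4 or 5 are the two-word codes.

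**Theorem 2.** Let $C$ be an NPCC of any radius $R\ge2$.

(a) If $n\equiv-2\pmod{R+1}$, that is, $b=1$, then $C$ is a two-word code.

(b) Suppose $d$ is even and $C$ is not the repetition code. For every vector at distance $R-1$ from $C$, the number of codewords at distance $R+1$ from it is divisible by $R+2$. Moreover,
$$2a(a-1)\equiv0,\qquad b\equiv2-3a\pmod{R+2}.$$

(c) If $d$ is even, $R+2$ is an odd prime power, and $M$ is a power of 2 (for example, if $C$ is linear), then $C$ is the repetition code.

**Theorem 3.** Fix $0<\varepsilon<1/2$. For all sufficiently large $R$:

(a) every exceptional code of radius $R$ has $n>\exp((\log R)^{3/2-\varepsilon})$;

(b) the exceptional codes of radius $R$ have at most $8R$ different lengths for each value of $b$, and hence at most $8R^2$ in all.

By Theorems 2(b) and 3(b), only $R^{1+o(1)}$ lengths can occur with even $d$. Theorem 3 and the finiteness theorem of [SS] show that, over all radii together, at most $\exp((\log X)^{2/3+o(1)})$ pairs $(n,R)$ with $n\le X$ belong to exceptional codes.

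I do not obtain a complete classification: the existence of exceptional codes with $R\ge6$ remains open.

The main combinatorial tool is a congruence modulo $R+2$. It comes from counting one step beyond van Wee's argument, in the spirit of Zhang's pair-covering inequalities [Z]. Theorem 1 also uses the classical Jacobi-symbol method for exponential equations, and needs no computer. Theorem 3 uses an estimate of [MRSTT] and Thue's auxiliary-polynomial method.

## 2. Local structure

Throughout, $C$ is an NPCC with $R\ge2$. We use three facts from [SS, §3].

- **(F1)** $d\in\{2R-1,2R\}$ and $b\ge1$.
- **(F2)** A vector at distance $R$ from $C$ has exactly $a$ codewords within distance $R+1$.
- **(F3)** No vector has three codewords within distance $R$.

We have $n\ge2R$, since $n=2R-1$ would make $C$ a complementary pair, which has radius $R-1$. Put
$$N=n+1,\qquad k=N-2R+b=(R+1)a-2R,\qquad \gamma=\frac bk\binom nR,\qquad W=V(n)-\gamma .$$
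The defining equality is $MW=2^n$. If $n=2R$, then $b=1$ and $M=2$, so $C$ is a two-word code.

Append a parity coordinate $\infty$ to get an even-weight code $\widehat C$ of length $N$ and minimum distance $2R$. From now on, "codeword" refers to $\widehat C$. If $x\in\mathbb F_2^N$ has weight congruent to $r$ modulo 2, then being within distance $r$ of a given codeword is unaffected by deleting $\infty$. This gives the following.

- A vector of weight $\equiv R\pmod 2$ has one or two codewords within distance $R$. Call it *single* or *double* accordingly. The double vectors are the midpoints of pairs of codewords at distance $2R$. There are $MV(n)-2^n=M\gamma$ of them.
- A vector at distance $R+1$ from $\widehat C$, called a *hole*, has exactly $a$ nearest codewords.

Each nearest codeword of a hole is at distance $R$ from $R+1$ of the hole's $N$ neighbours. Since $a(R+1)=N+b$, **every hole has exactly $b$ double neighbours**.

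**Lemma 4.**

(i) If $q$ is an odd prime dividing $\binom{2R}R$, then $v_q(\gamma)\ge v_q\binom{2R}R$. In particular, $n \bmod q\in\{0,\dots,R-1\}$ for every prime $q\in(R,2R]$.

(ii) If $b\ge2$, then $n\ge3R-1$.

*Proof.* (i) The double vectors are partitioned into sets of $\binom{2R}R$ midpoints, so $\binom{2R}R\mid M\gamma$. As $MV(n)-M\gamma=2^n$, we have $q\nmid M$. This proves the first claim. If $q\in(R,2R]$, then $q\nmid b$, so $q\mid\binom nR$.

(ii) Since $n\ge2R$, we have $a\ge3$. If $a\ge4$, then $n\ge3R+3$. If $a=3$, each pair of nearest codewords of a hole accounts for at most one double neighbour, by the minimum distance. Thus $b\le3$ and $n=3R+2-b\ge3R-1$. ∎

Fix a codeword $c$ and identify a set $X$ of coordinates with the vector $c+\mathbf 1_X$. A *block* is a codeword of size $2R$. Then:

- an $R$-set lies in at most one block, and is double exactly when it lies in one;
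- an $(R+1)$-set $X$ is a hole exactly when it lies in no block. Its $a-1$ nearest codewords other than $c$ are then the blocks meeting $X$ in $R$ points and the codewords of size $2R+2$ containing $X$.

For an $(R-1)$-set $Y$, let $t(Y)$ be the number of blocks containing $Y$. This is the number of codewords at distance $R+1$ from $Y$. For an $R$-set $Z$, put $\sigma(Z)=\sum_{i\in Z}t(Z\setminus\{i\})$.

Let $\delta$ be the proportion of pairs $(c,Z)$ with $Z$ double, and let $\bar t$ be the mean of $t$ over all pairs $(c,Y)$. A set $Y$ lies in $(R+1)t(Y)$ double $R$-sets, so
$$\delta=\frac{2\gamma}{\binom NR}=\frac{2b(N-R)}{kN},\qquad \bar t=\frac{N-R+1}{R+1}\,\delta. \tag{1}$$
The mean of $\sigma$ is $R\bar t$.

**Lemma 5.** Let $\rho\in\{0,\dots,R+1\}$ be the residue of $-(N-R)(a-1)$ modulo $R+2$. Every single $R$-set $Z$ satisfies $\sigma(Z)\equiv\rho\pmod{R+2}$.

*Proof.* All $N-R$ sets $Z\cup\{i\}$ with $i\notin Z$ are holes. Count their nearest codewords other than $c$. Each of the $\sigma(Z)$ blocks meeting $Z$ in $R-1$ points is counted $R+1$ times. Each codeword of size $2R+2$ containing $Z$ is counted $R+2$ times. Hence $(N-R)(a-1)\equiv(R+1)\sigma(Z)\pmod{R+2}$. ∎

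For $b=2$ and $N>R(R-1)$, these formulas give
$$\rho\equiv a(a-1)\pmod{R+2},\qquad\delta<\frac4k,\qquad\bar t<\frac4{R+1}. \tag{2}$$

## 3. Proof of Theorem 2

### Part (a)

Suppose two blocks $S,S'$ contain an $(R-1)$-set $Y$. Take $i\in S\setminus Y$ and $j\in S'\setminus Y$. Then $Y\cup\{i,j\}$ lies in no block, so it is a hole with two double neighbours. This contradicts $b=1$.

Thus $t\le1$ and $\sigma\le R$. It follows that $\sigma=\rho$ on single sets and $\sigma=R$ on double sets, so $R\bar t=R\delta+\rho(1-\delta)$. Using (1) and $kN-2(N-R)=(N-2R)n$, we get
$$\rho=\frac{2R(n+1-R)}{(R+1)n}.$$
This integer lies strictly between 0 and 2, so it equals 1. Hence $(R-1)n=2R(R-1)$, and $n=2R$. ∎

### Part (b)

All congruences here are modulo $R+2$. Since $d=2R$, no block contains $\infty$, so $t(Y)=0$ if $\infty\in Y$. If $\infty\notin Y$, then $Y\cup\{\infty\}$ is single and
$$t(Y)=\sigma(Y\cup\{\infty\})\equiv\rho.$$
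By (1), the mean of $t$ over the pairs $(c,Y)$ with $\infty\notin Y$ is
$$\frac{2b(N-R)}{(R+1)k}\le\frac{2R}{R+1}<2.$$
Therefore $\rho\le1$.

Suppose $\rho=1$. A single $R$-set avoiding $\infty$ would give $R\equiv1$, which is false. So all $R$-sets avoiding $\infty$ are double, and $t(Y)=(n-R+1)/(R+1)$ whenever $\infty\notin Y$. This positive integer is less than 2. Hence $n=2R$ and $C$ is the repetition code, contrary to assumption.

Thus $\rho=0$ and all values of $t$ are divisible by $R+2$. This proves the first assertion, and also
$$(N+2)(a-1)\equiv0. \tag{3}$$

Now let $z$ be a double vector with nearest codewords $c,c'$, and let $S$ be the support of $c+c'$. Flipping any of the $N-2R$ coordinates of $z$ outside $S$ gives a hole. Its $a-2$ nearest codewords other than $c,c'$ are at distance $R+2$ from $z$.

For a codeword $c''$ at distance $R+2$ from $z$, let $T$ be the support of $z+c''$. By the minimum distance, $T$ meets each of the supports of $z+c$ and $z+c'$ at most once. It cannot meet both, since two blocks of $c$ would then share $R$ points. So $|T\cap S|\le1$.

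Given $i\in S$, let $y$ be $z$ with coordinate $i$ flipped. It is at distance $R-1$ from one of $c,c'$ and $R+1$ from the other. The number of $c''$ with $i\in T$ is therefore $t(y)-1\equiv-1$. Counting pairs of a hole and a codeword $c''$ gives
$$(N-2R)(a-2)\equiv-2R(R+1),\qquad\text{that is,}\qquad (N+4)(a-2)\equiv-4.$$
Subtracting (3) yields $N\equiv2a-2$. Then (3) becomes $2a(a-1)\equiv0$, and $b=(R+1)a-N\equiv2-3a$. ∎

### Part (c)

Suppose $C$ is not the repetition code. By (b), $a\equiv0$ or $1\pmod{R+2}$. The second option gives $b\equiv-1$, which is impossible as $1\le b\le R$. So $b=2$ and
$$k=uQ-2R,\qquad\text{where } Q=(R+1)(R+2),\quad u\ge1.$$
Since $W=2^n/M$ is an integer, $k\mid2\binom nR$.

Put $m=n-R=k+R-3$. Fix $1\le j\le R$ and an $(R-j)$-set $I$ avoiding $\infty$. Consider the holes $Z\cup\{\infty\}$ with $Z\supseteq I$, and count their nearest codewords other than $c$. This expresses $(a-1)\binom{m+j}j$ as an integer combination of $\binom{R+j}j$ and $\binom{R+j+1}j$. Multiplying by $(R+1)\,j!$ and using $(R+1)(a-1)=m+2$ gives
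$$(R+1)\cdots(R+j)\ \mid\ (m+2)\cdot(m+1)\cdots(m+j). \tag{4}$$

*Claim: $k$ divides $K=R(R-1)^2(R-2)$.*

Otherwise there is a prime $\ell$ with $g=v_\ell(k)>v_\ell(K)$. Let $j\ge1$ be least with $\ell^g\mid R+j$. None of $R-2,\dots,R+j-1$ is divisible by $\ell^g$. Hence $v_\ell(m+i)=v_\ell(R-3+i)$ for $1\le i\le j+2$.

If $j\le R$, then (4) gives $v_\ell\big((R+j-2)(R+j-1)(R+j)\big)\le v_\ell(K)$, a contradiction.

If $j>R$, then $\ell^g>2R$ and $v_\ell\binom nR=v_\ell\binom{2R-3}R$. By Kummer's theorem on carries, this is at most $g-1$. For $\ell=2$ it is at most $g-2$, since $R-3$ is even. This contradicts $k\mid2\binom nR$, and proves the claim.

For $R=3,5,7$, the claim says that $20u-6\mid12$, $42u-10\mid240$ and $72u-14\mid1260$, respectively. None of these has a solution $u\ge1$. So let $R\ge9$. We have $\gcd(k,Q)=2$ and
$$K+(12R+6)k=Q\big(R(R-7)+(12R+6)u\big).$$
Therefore $2R(R-7)+(24R+12)u=wk$ for some positive integer $w$. Since
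$$(3-w)k=u(3R^2-15R-6)-2R^2+8R\ge R^2-7R-6>0,$$
we have $w\le2$.

If $w=2$, then $u=R(R-5)/(R^2-9R-4)$. This is not a positive integer for $R=9,11,13$, and it lies strictly between 1 and 2 for $R\ge15$.

If $w=1$, then $uE=2R(R-6)$, where $E=R^2-21R-10$. So $R\ge23$. Now $\gcd(E,R)\mid10$ and $\gcd(E,R-6)\mid100$. The numbers $R$ and $R-6$ are odd and not both divisible by 5, so $E\mid50$. But $E=36$ for $R=23$, and $E\ge90$ for $R\ge25$. ∎

## 4. The Diophantine condition

By Theorem 2(a) and Lemma 4, we may now assume $b\ge2$ and $n\ge3R-1$. Define
$$F(x)=\begin{cases}(x-2R+1+b)V(x)-b\binom xR,&b<R,\\[2pt] V(x)-\binom x{R-1},&b=R.\end{cases}$$
Then $F(n)=kW$ if $b<R$, and $F(n)=W$ if $b=R$. The polynomial $f=R!\,F$ is monic with integer coefficients. Write
$$F(n)=2^sh,\qquad h\text{ odd}.$$
We write $v$ for $v_2$ and $(x)_r$ for the falling factorial. Since $W=2^n/M$ and $b<k$,
$$2^s\ge W\ge\sum_{i<R}\binom ni. \tag{5}$$

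If $b=R$, then $h=1$. If $b<R$, then $MF(n)=2^nk$ and $n\equiv2R-1-b\pmod k$, so
$$h\mid k,\qquad h\mid b\binom nR,\qquad h\mid b\,(2R-1-b)_R. \tag{6}$$

## 5. Proof of Theorem 1

Let $R\in\{4,5\}$. We show that each $b\ge2$ is impossible. Recall that $n\equiv R-b$ and $k\equiv2\pmod{R+1}$. By (5), $s\ge8$ for $R=4$ and $s\ge11$ for $R=5$.

Let $e$ be the squarefree part of $F(n)$. For an integer $j<n$ with $F(j)\ne0$, let $n_j$ be the odd part of $n-j$, and let $\Delta_j$ be the signed squarefree part of $eF(j)$.

**Test $j$.** *Suppose $h$ has no prime factor greater than $R$. If the Jacobi symbol $(\Delta_j/n_j)$ is not 1, then $n-j$ has an odd prime factor $q\le R$ with $(\Delta_j/q)\ne1$.*

Indeed, if a prime $q>R$ divides $n-j$, then $F(n)\equiv F(j)\not\equiv0\pmod q$, so $(\Delta_j/q)=1$.

We say that a test *fails* if its conclusion is violated, which is a contradiction. To locate $n$ modulo powers of 2, we use $v(R!)=3$ and Taylor's formula:
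$$f(j+y)\equiv f(j)+f'(j)y\pmod{y^2}. \tag{7}$$

### 5.1. Radius 4

By (6), $h$ is a power of 3, so $e\in\{1,2,3,6\}$. By Lemma 4, $n\bmod7\in\{0,1,2,3\}$. The table gives $F(j)$ on a complete residue system modulo 13.

| $j$ | −4 | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b=2$ | −268 | −102 | −31 | −8 | −5 | −8 | −12 | −16 | −18 | −10 | 27 | 128 | 349 |
| $b=3$ | −281 | −108 | −33 | −8 | −4 | −6 | −8 | −8 | −3 | 16 | 69 | 192 | 442 |
| $b=4$ | 42 | 19 | 7 | 2 | 1 | 2 | 4 | 7 | 12 | 21 | 37 | 64 | 107 |

**Case $b=3$.** Here $k=n-4$ and $F(n)\equiv F(1)\equiv4\pmod5$, so $e\in\{1,6\}$.

If $e=6$, then $n\equiv1\pmod3$ and $\Delta_2=\Delta_{-1}=-3$. One of $n-2$ and $n+1$ is $5\pmod6$, so test 2 or test $-1$ fails.

Let $e=1$. If $9\mid h$, then $n\equiv4\pmod9$, so $3\nmid\binom n4$, contrary to (6). Thus $F(n)=2^s$, and $s\equiv2\pmod4$. Modulo 7, the values $F(0),\dots,F(3)$ are $3,1,6,6$, so $3\mid s$. Then $F(n)\equiv2^6\equiv12\pmod{13}$. No entry in the row has this residue.

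**Case $b=4$.** Here $F(x)=\binom x4+\binom x2+x+1$ and $2^s\equiv F(0)=1\pmod5$. So $4\mid s$ and $e=1$. Lemma 4 gives $7\mid\gamma=\binom n3$. Hence $n\bmod7\in\{0,1,2\}$, and $s\equiv(n\bmod7)\pmod3$. Also
$$(n^2-1)(n^2-6n+24)=24(F(n)-2)\equiv-48\pmod{128}.$$
This forces $n\equiv2,4,7$ or $9\pmod{16}$. In the last case, writing $n=1+8u$ gives $u\equiv3\pmod8$.

We have $\Delta_{\pm1}=2$, $\Delta_3=\Delta_{-2}=7$ and $\Delta_6=37$.

*If $n\equiv4$ or $9\pmod{16}$*, then $n_1\equiv3$ and $n_{-1}\equiv5\pmod8$. Tests $\pm1$ make both $n-1$ and $n+1$ divisible by 3, which is impossible.

*If $n\equiv2\pmod{16}$*, test $-1$ gives $n\equiv2\pmod3$. Tests 3 and $-2$ and quadratic reciprocity give $\left(\frac{n-3}7\right)=-1$ and $\left(\frac{n+2}7\right)=1$. Thus $n\equiv2\pmod7$, so $s\equiv8\pmod{12}$ and $F(n)\equiv9\pmod{13}$. No entry in the row has this residue.

*If $n\equiv7\pmod{16}$*, test 1 gives $n\equiv1\pmod3$. Test 3 gives $\left(\frac{n-3}7\right)=1$, so $7\mid n$ and $12\mid s$. Hence $F(n)\equiv1,10$ or $26\pmod{37}$. By test 6, $n-6$ is a nonzero square modulo 37. These squares are $\pm r$ for the following $r$.

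| $r$ | 1 | 3 | 4 | 7 | 9 | 10 | 11 | 12 | 16 |
|---|---|---|---|---|---|---|---|---|---|
| $F(6+r)\bmod37$ | 27 | 24 | 7 | 30 | 6 | 33 | 18 | 13 | 21 |
| $F(6-r)\bmod37$ | 21 | 7 | 4 | 2 | 19 | 5 | 7 | 31 | 21 |

None of the values of $F$ is 1, 10 or 26.

**Case $b=2$.** Here $k=n-5$ and
$$f=x^5-9x^4+33x^3-63x^2-34x-120.$$
Since $F(n)\equiv F(2)\equiv3\pmod5$, we have $e\in\{2,3\}$.

The values $f'(0),\dots,f'(7)$ are $-34,-92,-98,-88,22,436,1478,3592$. By (7), $3F(j+8u)\equiv3F(j)+f'(j)u\pmod8$. Expanding further at $j=3$ gives $3F(3+8u)\equiv-48-88u+144u^2\pmod{64}$. So $n$ lies in one of the classes
$$1\ (\mathrm{mod}\ 16),\quad2\ (\mathrm{mod}\ 8),\quad19\ (\mathrm{mod}\ 32),\quad12\ (\mathrm{mod}\ 16),\quad7\ (\mathrm{mod}\ 8).$$

Suppose $e=3$, so that $n\equiv2\pmod3$. Test 3, with $\Delta_3=-3$, makes $v(n-3)$ odd. Thus $n\equiv1\pmod{16}$. Then $n_4\equiv13\pmod{24}$ and $\Delta_4=-6$, so test 4 fails.

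Hence $e=2$. Test 3, with $\Delta_3=-2$, excludes the first two classes, because there $n_3\equiv7\pmod8$, while $(-2/3)=1$. In the other three classes, $n_1$ or $n_4$ is $3\pmod4$, and $\Delta_1=\Delta_4=-1$. So $n\equiv1\pmod3$. Test 2, with $\Delta_2=-6$, now excludes the third and fourth classes, where $n_2\equiv17$ and $13\pmod{24}$ respectively.

Thus $n=7+y$ with $y>0$ and $8\mid y$, and
$$f(n)=3072+3592y+1414y^2+271y^3+26y^4+y^5.$$
Since $2^{11}\mid f(n)$, we get $y=128u$ with $u$ odd. Then $s\ge14$ by (5), so $3+449u+22624u^2\equiv0\pmod{128}$. This gives $u\equiv93\pmod{128}$, and so $k\ge11906$.

We finish by averaging. As $n\equiv1\pmod3$, we have $a\equiv2\pmod3$. By (2) and Lemma 5, $\sigma\equiv2\pmod3$ on single 4-sets. For five distinct coordinates $\alpha,\beta,i,j,l$, write $\phi(i)=t(\alpha\beta i)$. Then
$$\sigma(\alpha\beta ij)+\sigma(\alpha\beta il)+\sigma(\alpha\beta jl)-\sigma(\alpha ijl)-\sigma(\beta ijl)=2\big(\phi(i)+\phi(j)+\phi(l)-t(ijl)\big).$$
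Let $\xi\in\{0,1,2\}$ be the residue of $\phi(i)+\phi(j)+\phi(l)-1$ modulo 3. If all five 4-sets are single, then $t(ijl)\equiv\xi\pmod 3$, so $t(ijl)\ge\xi$.

Choose $c$ and $\alpha\ne\beta$ uniformly. Then choose $i,j,l$ independently and uniformly from the other coordinates. Condition on $c,\alpha,\beta$, and let $p_r$ be the proportion of those coordinates with $\phi\equiv r\pmod3$. Then
$$\Pr(\xi=0)=3(p_0^2p_1+p_1^2p_2+p_2^2p_0)\le\tfrac49,$$
$$\Pr(\xi=2)=p_0^3+p_1^3+p_2^3+6p_0p_1p_2\ge\tfrac14.$$
For the first bound, shift indices cyclically so that $p_1$ is the median; the bracket is then at most $p_1(p_0+p_2)^2\le4/27$. The second follows from Schur's inequality. Hence $\mathbb E\xi\ge1+\frac14-\frac49=\frac{29}{36}$.

The probability of a repeated coordinate or a double 4-set is at most $3/(N-2)+5\delta<23/k$. Therefore
$$\bar t\ge\frac{29}{36}-\frac{46}k>\frac45,$$
contradicting (2).

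### 5.2. Radius 5

By (6), $h$ is a power of 5, except that 7 could divide $h$ when $b=2$. We exclude that possibility below before using any test. We use repeatedly that $(-1/5)=(-6/5)=(2/15)=1$. The values $F(j)$ are as follows.

| $j$ | −3 | −2 | −1 | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 9 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $b=2$ | 162 | 39 | 2 | −7 | −12 | −20 | −32 | −48 | −66 | −75 | −42 | 512 |
| $b=3$ | 171 | 42 | 3 | −6 | −10 | −16 | −24 | −32 | −35 | −18 | 57 | 768 |
| $b=4$ | 180 | 45 | 4 | −5 | −8 | −12 | −16 | −16 | −4 | 39 | 156 | 1024 |
| $b=5$ | −27 | −8 | −1 | 1 | 2 | 4 | 8 | 15 | 27 | 48 | 85 | 256 |

By (7), if $n\equiv j\pmod8$, $f'(j)\equiv4\pmod8$ and $v(F(j))<s$, then
$$v(n-j)=v(F(j))+1. \tag{8}$$

**Case $b=5$.** Here $6\mid n$ and $h=1$. The parity of $F$ has period 8, so $n=2+4u$. Then
$$15F(n)=4(15+43u+60u^2+30u^3+32u^5),$$
which forces $u\equiv5\pmod8$. Thus $n\equiv22\pmod{32}$. Both $n_{-1}$ and $n_{-2}$ are $3\pmod4$ and prime to 3. If $e=1$ then $\Delta_{-1}=-1$, and if $e=2$ then $\Delta_{-2}=-1$. In either case a test fails.

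**Case $b=3$.** Here $n\equiv2\pmod6$, $k=n-6$, and
$$f=x^6-14x^5+85x^4-250x^3+214x^2-516x-720.$$
At even integers $f'\equiv4\pmod8$. So (8) gives $v(n-2)=5$ or $v(n-4)=6$.

Since $9\mid\binom{10}5$, Lemma 4 gives $3\mid\binom n5$, so $n\equiv2\pmod9$. By Lucas's theorem, $F(n)\equiv F(2)\equiv2\pmod3$. Thus $e\in\{2,5\}$.

- If $e=2$, then $\Delta_6=-1$ and $n_6\equiv3\pmod4$. Test 6 fails.
- If $e=5$, then $n\equiv11\pmod{15}$, $n_0\equiv1\pmod8$ and $\Delta_0=-30$. Since $(-30/n_0)=(n/15)=-1$, test 0 fails.

**Case $b=4$.** Here $n\equiv1\pmod6$, $k=n-5$, and
$$f=x^6-14x^5+90x^4-260x^3+269x^2-446x-600.$$
At odd integers $8\mid f'$, so (7) excludes $n\equiv5,7\pmod8$. Modulo 64,
$$15F(1+8u)\equiv-120-392u,\qquad15F(3+8u)\equiv-240-344u.$$
Hence $n\equiv9$ or $51\pmod{64}$.

- If $e=1$, then $\Delta_3=-1$ and $n_3\equiv3\pmod4$. Test 3 fails.
- If $e=2$, then $\Delta_2=-6$ and $n_2\equiv23$ or $17\pmod{24}$. Test 2 fails.
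- If $e=10$, then $5\mid n$, $\Delta_{-3}=2$ and $n_{-3}\equiv3\pmod8$. Test $-3$ fails.

So $e=5$ and $5\mid n$. By (6), $h=5$, because $25\mid k$ implies $5\nmid\binom n5$. Test $-1$, with $\Delta_{-1}=5$, makes $v(n+1)$ even. Thus $n\equiv51\pmod{64}$.

Test 6, with $\Delta_6=195$, now gives $\left(\frac{n-6}{13}\right)=1$. So $n\equiv-3,2,3,5,7$ or $9\pmod{13}$, and correspondingly $F(n)\equiv11,1,10,9,0$ or $10$. As $e=5$, the number $F(n)$ is a non-residue modulo 13. Hence $5\cdot2^s\equiv11\pmod{13}$ and $s\equiv10\pmod{12}$.

It follows that $F(n)\equiv3\pmod7$. But $F(0),\dots,F(4)$ are $2,6,2,5,5$ modulo 7. This contradicts Lemma 4.

**Case $b=2$.** Here $n=6a-3$, $k=n-7$, and
$$f=x^6-14x^5+80x^4-240x^3+159x^2-586x-840.$$
At odd integers $f'\equiv4\pmod8$. So (8) gives $v(n-3)=6$ or $v(n-9)=10$. In particular $n\ge67$.

By (2), $\delta<1/15$ and $\rho(1-\delta)\le5\bar t<10/3$. Since $\rho\equiv a(a-1)\pmod7$, we get $\rho\in\{0,2\}$. If $7\mid k$, then $a\equiv4\pmod7$ and $\rho=5$. Hence $7\nmid h$, and the tests apply.

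Suppose $v(n-3)=6$. Then $n_1,n_2\equiv1$ and $n_4\equiv7\pmod8$, and all three are prime to 3.

- If $5\nmid e$, then $\Delta_4\in\{-3,-6\}$ and $(\Delta_4/n_4)=-1$, so $n\equiv4\pmod5$. Test 2, with $\Delta_2\in\{-5,-10\}$, then fails.
- If $5\mid e$, then $n-1\equiv11\pmod{15}$. Test 1, with $\Delta_1\in\{-15,-30\}$, fails.

So $v(n-9)=10$ and $\delta<4/1026$.

Suppose $\rho=2$. For random $c$, a random 9-set contains no double 5-set with probability at least $1-126\delta>1/2$. On nine points, the inclusion matrix of 4-sets in 5-sets is, after complementation, the adjacency matrix of the Kneser graph $K(9,4)$. Its eigenvalues are $5,-4,3,-2,1$, so it is invertible modulo 7. On such a 9-set, the equations $\sigma\equiv2\pmod 7$ therefore force $t\equiv6\pmod7$. This gives $\bar t>3$, contradicting (2).

So $\rho=0$. Since $5\bar t<7(1-\delta)$, some pair $(c,Z)$ has $\sigma(Z)=0$. Let $Y$ be a 4-subset of $Z$. It lies in no block, so all 6-sets containing it are holes. Counting their nearest codewords other than $c$ gives
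$$(a-1)\binom{n-3}2=21A_Y+28B_Y.$$
Here $A_Y$ counts the blocks meeting $Y$ in three points, and $B_Y$ counts the codewords of size 12 containing $Y$.

As $n\equiv1\pmod4$, the left side is odd. So all five numbers $A_Y$ are odd, and their sum is odd. But no block meets $Z$ in four or more points, and a block meeting it in three points contributes exactly 2 to that sum. This contradiction proves Theorem 1. ∎

## 6. Proof of Theorem 3

### Part (a)

We use the following special case of [MRSTT, Proposition 1.12(ii)]. Let $w$ be a fixed smooth 1-periodic function, let $I\subseteq[R,2R]$ be an interval, and let $0<n\le\exp((\log R)^{3/2-\varepsilon})$. Then
$$\sum_{q\in I\text{ prime}}w(n/q)=\int_Iw(n/y)\frac{dy}{\log y}+O_{\varepsilon,w}\Big(\frac R{\log^2R}\Big).$$

Take $I=[1.1R,2R]$. Take $w\ge0$, not identically zero, and supported where the fractional part exceeds $10/11$.

Since $n\ge3R-1$, the variable $u=n/y$ runs through an interval of length $9n/(22R)\ge1$. On it, $|dy/du|\ge R^2/n$. So the integral is $\gg R/\log R$. For large $R$, some prime $q\in I$ therefore has $n\bmod q>10q/11\ge R$. This contradicts Lemma 4. ∎

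### Part (b)

Fix $b\ge2$, and let $D=\deg f\in\{R,R+1\}$. All asymptotics are as $R\to\infty$, uniformly in the other parameters. The coefficients of $f$ have size at most $2^{O(D\log D)}$. Extend $v$ to $\overline{\mathbb Q}$.

For a length $n$ of an exceptional code, put $L=\log_2n$. By (a), $L/\log D\to\infty$. The definition of $F$ gives $f(n)\ge(n/2)^D$. By (6), the odd part of $f(n)$ is at most $2^{O(D\log D)}$. Summing over the roots $\theta$ of $f$ with multiplicity, we get
$$\sum_\theta v(n-\theta)=v(f(n))\ge DL-O(D\log D)\ge0.95DL. \tag{9}$$

**Lengths with $L\le D^3$.** Modulo 2, $f$ is divisible by $(x)_{R-1}$, because $R!/i!$ is even for $i\le R-2$. So at most $D-\lfloor(R-1)/2\rfloor\le0.55D$ terms in (9) are positive.

Call $\theta$ *close to $n$* if $v(n-\theta)>1.5L$. The other roots contribute at most $0.825DL$ to (9), so the close roots contribute at least $DL/8$.

First consider lengths with more than $\sqrt D$ close roots. If $n<n'\le n^{1.5}$, no root is close to both, since that would give $v(n'-n)>\log_2n'$. Each range $L_0\le L\le1.5L_0$ thus contains at most $\sqrt D$ such lengths. There are $O(\sqrt D\log D)$ of them in all.

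Every other length has a root $\theta$ with $v(n-\theta)\ge\sqrt D\,L/8$. If $n<n'$ share such a root, then $\log_2n'\ge v(n'-n)\ge\sqrt D\,L/8$. Since $L>8^6$ for large $R$, at most six lengths with $L\le D^3$ share a root.

This range therefore contains at most $6D+o(D)$ lengths.

**Lengths with $L>D^3$.** Suppose there is one. We first show that $f$ is irreducible.

If $g_1,g_2$ were distinct monic irreducible factors, then $|g_i(n)|\ge n/2$. By the bound on the odd part, both values would have valuation at least $L-O(D\log D)$. The same would hold for the nonzero resultant of $g_1$ and $g_2$. But by Landau's inequality for the Mahler measure, that resultant has size at most $2^{O(D^2\log D)}$.

So $f=g^r$ with $g$ monic and irreducible. If $b=R$, then $f(0)=R!$ is not a perfect power, by Bertrand's postulate. If $b<R$, then $r$ divides both $R+1$ and the coefficient $1-\binom{R+1}2$ of $x^R$, so $r\mid2$; and $f(0)<0$. In both cases $r=1$.

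Let $\theta$ maximise $v(n-\theta)$. The other roots contribute at most
$$v(f'(\theta))\le v(\operatorname{disc}f)=O(D^2\log D)$$
to (9). Hence
$$v(n-\theta)\ge(D-1)L. \tag{10}$$

We show that each root $\theta$ satisfies (10) for at most one length in this range. Suppose $n<n'$ both do. Put $L'=\log_2n'$ and $m=\lfloor L'/L\rfloor$. Then $L'\ge v(n'-n)\ge(D-1)L$, so $m\ge D-1$.

Let $T=\lfloor0.6Dm\rfloor$. We seek $P,Q\in\mathbb Z[x]$ of degree at most $T$, not both zero, with
$$(x-\theta)^m\mid P+\theta Q.$$
In the basis $1,\theta,\dots,\theta^{D-1}$, the vanishing of the first $m$ Taylor coefficients gives $Dm$ integer linear equations. There are more than $1.2Dm$ unknowns, and the coefficients have size at most $2^{O(TD\log D)}$. Siegel's lemma gives a solution with coefficients of size at most $2^{O(mD^2\log D)}=2^{o(mL)}$.

The polynomials $P$ and $Q$ are linearly independent over $\mathbb Q$. Otherwise $f^m$ would divide a nonzero polynomial of degree at most $T<Dm$. So $J=P'Q-PQ'$ is nonzero, and its coefficients have size at most $2^{o(mL)}$.

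If $J$ vanishes to order $\omega$ at $n$, then $n^\omega$ divides its lowest nonzero coefficient. Thus $\omega=o(m)$. Put $U=P+n'Q$. Since $J=U'Q-UQ'$, the order $i$ of $U$ at $n$ is at most $\omega+1=o(m)$.

The integer $A=U^{(i)}(n)/i!$ is nonzero, and
$$\log_2|A|\le TL+L'+o(mL)\le0.7DmL.$$
On the other hand, $U=(P+\theta Q)+(n'-\theta)Q$, so (10) gives
$$v(A)\ge\min\{(m-i)(D-1)L,\ (D-1)L'\}\ge0.9DmL.$$
This is a contradiction.

So at most $D$ lengths have $L>D^3$. The total for the given $b$ is at most $7D+o(D)\le8R$. ∎
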